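# Additive Approximation for Monadic Second-Order Logic with Cardinalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *cardinality term* defines a function from words or graphs to numbers. It is built from the sizes of sets by linear combinations and by maximizing and minimizing over sets that satisfy monadic second-order (MSO) conditions. For example, a term can express the value of a game in which a defender, an attacker and a repair crew choose sets of vertices in turn. Such terms are hard to evaluate exactly, and comparisons of set sizes remain W[1]-hard on paths when they are relaxed by a constant factor. We show that an additive tolerance makes the whole logic tractable on graphs of bounded pathwidth. For every term, with any number of quantifier alternations, and every $\varepsilon>0$, the value on an $n$-vertex graph can be computed up to $\varepsilon n$ in linear time. The algorithm rests on a normal form: on words, every term is within $\varepsilon n$ of a computable term with only two quantifier blocks. Both results are tight in the following sense: one block does not suffice, and error $n^{1-\gamma}$ is hard for every level of the polynomial hierarchy.

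## 1. Introduction

Algorithmic meta-theorems for MSO logic are mostly about qualitative properties. Courcelle's theorem decides every MSO property in linear time on graphs of bounded treewidth [Cou90], and its extensions optimize one linear function of the free set variables [ALS91, CMR00]. This covers many optimization problems, but it does not allow a formula to compare the sizes of the sets it quantifies over.

Many natural questions need such comparisons at several levels. In a fortification problem, a defender protects some vertices, an attacker removes others, and the defender then repairs part of the damage. Each player has a budget. Exact comparisons make model checking intractable, so it is natural to allow them a small tolerance.

Dreier, Ganian and Hamm [DGH23] asked how far Courcelle's theorem extends in this way, and answered the question for *relative* error. They gave an approximation scheme for an existential-universal fragment with one universally quantified weight term per block. They also showed that slightly more freedom makes approximation within any constant factor W[1]-hard, even on paths. This leaves open whether the unrestricted logic is tractable with *additive* error $\varepsilon n$, the natural tolerance when budgets are fractions of the input. We prove that it is, on all graph classes of bounded pathwidth.

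The usual method does not give this result. Dynamic programming along a balanced decomposition rounds numbers at each of $\log n$ levels, so it needs a precision that depends on $n$. Each quantifier alternation then exponentiates the number of table entries, and a few alternations already give superpolynomial time. We instead remove the alternations before looking at the input.

| Tolerance | Logic | Inputs | Complexity |
|---|---|---|---|
| none | comparisons of free variables | bounded treewidth | XP and W[1]-hard [GO13, KKMT19] |
| factor $1+\varepsilon$ | blocked fragment | bounded treewidth or clique-width | FPT [DGH23] |
| any constant factor | full | paths | W[1]-hard [DGH23] |
| $n^{1-\gamma}$ | full | words | $\Sigma_k^p$-hard for all $k$ (Proposition 6.4) |
| $\varepsilon n$ | full | bounded pathwidth or linear clique-width | **linear time** (Theorem 6.2) |

*Table 1. Model checking MSO with comparisons of cardinalities.*

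**Contribution and Overview.** Our main results are the two-block normal form (Theorem 5.8) and the resulting linear-time approximation scheme (Theorem 6.2). Section 2 fixes the framework, Section 3 gives examples, and Section 4 defines the problems and reduces them to terms on words. Section 5 proves the normal form, and Section 6 derives the algorithms and the lower bound.

As in Büchi's theorem, the essential step is complementation: we must approximate a min-max function by a max-min function. This involves three difficulties.

First, the inner maximization has to be removed. We replace it by a factorization of bounded depth, chosen by the minimizing player, in which each node tests only the total lengths of its children of each kind (Section 5.1).

Second, the minimizing player may use intervals at any of $\log n$ scales, while the opponent commits to only boundedly many bits per position. We prove a regularity lemma showing that this many bits describe almost all intervals, at all scales simultaneously (Section 5.2).

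Third, a universal quantifier over a linear objective can verify only convex claims, and the claims we need are not convex. We split the runs of an automaton into finitely many classes, each of which is approximately convex on almost all intervals (Section 5.3).

**Related Work.** Klaedtke and Rueß [KR03] studied MSO with cardinalities on words and trees. They showed that satisfiability is undecidable and introduced Parikh automata for a decidable fragment. On graphs, exact algorithms for constraints on free variables appear in [Sze11, GO13, KKMT19], and Gima [Gim26] treats predicates expressing that a set is optimal.

The closest algorithmic work is [DGH23], which builds on Lampis's rounding technique [Lam14] and on approximate first-order counting [DR21]. Their theorem and ours are incomparable. Theirs covers more graphs, gives relative error, and is polynomial in $1/\varepsilon$. Ours covers the full logic. Our final dynamic program is a variant of theirs.

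The closest automata-theoretic work is that of Colcombet and Daviaud [CD16], who decide the approximate comparison of distance automata using Simon's factorization forests [Sim90]. Section 5.1 adapts their analysis of idempotent products. Section 5.2 uses the stopping-time and packing arguments of corona decompositions in harmonic analysis [DS93].

We know of no earlier polynomial-time approximation scheme for unrestricted alternation of cardinality comparisons, even on words.

## 2. Definitional Framework

All words are finite and nonempty. A word $u$ of length $n$ has positions $0,\dots,n-1$, and $u[I]$ is its factor on an interval $I=[x,y)$. An *annotation* of $u$ is a word $\alpha\in\Gamma^n$ over another finite alphabet, and $u\otimes\alpha$ is the corresponding word of pairs. We write $z^+=\max(z,0)$ for numbers $z$. Norms are Euclidean.

### 2.1. Cardinality Terms

We consider words and nonempty vertex-labelled graphs, and $n$ denotes the number of positions or vertices. MSO formulas may use modular counting. *Terms* are given by

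$$t ::= |X| \;\mid\; c\cdot t \;\mid\; t+t \;\mid\; \max(t,t) \;\mid\; \max_{\bar X:\psi} t,$$

where $c\in\mathbb Q$ and $\psi$ is an MSO formula. The last construct maximizes over the tuples of sets $\bar X$ that satisfy $\psi$, and has value $0$ if there are none. Minima are obtained by negation, and both $1$ and $n$ are definable. On words, a term with $k$ free variables is a function on words over $\Sigma\times\{0,1\}^k$. Its absolute value is at most $Cn$ for a computable $C$.

*Formulas with cardinalities* are built from MSO formulas and comparisons $t\ge0$ by conjunction, disjunction and set quantifiers. Negation adds nothing, since the values of a term have a computable common denominator. For $\tau\geq0$, the *relaxation* $\varphi^\tau$ replaces every comparison $t\ge 0$ in $\varphi$ by $t\ge-\tau$.

### 2.2. Automata and Factorizations

**Weighted Automata.** Consider a nondeterministic finite automaton whose transitions carry vectors in $\mathbb Q^d$. The vector $\mathrm{vec}(\rho)$ of a run is the sum of the vectors of its transitions. Suppose $d=1$ and every word is accepted. Then the maximal and minimal weights of accepting runs define a *max-plus* and a *min-plus function*, respectively. Both classes are closed under sums and regular case distinctions, and negation exchanges them.

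A *max-min function* has the form

$$F(u)=\max_{\alpha\in\Gamma^{|u|}} g(u\otimes\alpha)$$

with $g$ min-plus. Encoding annotations and runs by sets turns it into a term $\max_{\bar X}\min_{\bar Y:\psi}\ell$, where $\ell$ is a linear combination of cardinalities.

A function $\Psi:\mathbb R^d\to\mathbb R$ is *piecewise linear* if it is built from rational linear forms by sums, maxima and minima. It is then positively homogeneous and has a computable Lipschitz constant. A *Parikh function* has the form $f(u)=\min_\rho\Psi(\mathrm{vec}(\rho))$, where $\rho$ ranges over the accepting runs on $u$. We set $\min\emptyset=\infty$, and the *domain* of a function is the set where it is finite.

A *reader* is a function on words with finitely many values, each having a regular preimage given by an automaton.

**Rails.** The *support* of a word is the relation $\{(p,q): \text{some run on the word leads from }p\text{ to }q\}$ on the state set $Q$. Supports form a finite semigroup. An idempotent support $e$ is a transitive relation. A *rail* of $e$ is a strongly connected component that contains an edge, so $e$ relates any two states of a rail.

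A step of a path in $e$ is *steady* if both of its ends lie in the same rail. Every other step leaves a component forever. Hence a path has fewer than $|Q|$ unsteady steps, and a path that starts and ends in the same rail stays in it.

**Cited Tools.** We use the Büchi–Elgot–Trakhtenbrot theorem, by which MSO formulas on words effectively define regular languages, and the following results. Let $\beta$ be a morphism from words to a finite semigroup $\mathbb S$.

**Theorem 2.1** ([Sim90]). *Every word has a factorization tree of height at most $9|\mathbb S|$ whose leaves are its letters, and in which every inner node either has two children or has children that all have the same idempotent image under $\beta$.*

**Theorem 2.2** ([Col10]). *The positions of every word $u$ can be given levels in $\{1,\dots,|\mathbb S|\}$ with the following property. Call two positions equivalent if they have the same level and no position between them has a higher level. Then each equivalence class has an idempotent $e$ such that $\beta(u[z,z'))=e$ for all $z<z'$ in the class.*

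**Theorem 2.3** (Shapley–Folkman, see [Sta69]). *If $A_1,\dots,A_s$ are nonempty subsets of the unit ball of $\mathbb R^d$, then every point of $\sum_i\operatorname{conv}A_i$ is within $2d$ of a point of $\sum_iA_i$.*

## 3. Applications of Cardinality Terms

**Fortification.** Fix rational budgets $a,b,c$ and a target $s$. Consider

$$\exists F\,\Big(|F|\le an\wedge\forall A\,\big(|A|>bn\ \vee\ A\cap F\ne\emptyset\ \vee\ \exists C\,(C\text{ connected}\wedge|C\cap A|\le cn\wedge|C|\ge sn)\big)\Big).$$

The formula says that we can protect $an$ vertices so that, after any attack on $bn$ others, repairing $cn$ vertices restores a connected part of size $sn$. Sizes are compared at all three levels, so it lies outside the fragment of [DGH23]. Further rounds of attack and repair only add quantifiers.

**Regret.** We buy a set $X$ of vertices, learn the set $Y$ of vertices that must be dominated, and then buy a set $Z$ at twice the price. The least worst-case regret is

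$$\min_X\max_Y\Big(|X|+\min_{Z:\,X\cup Z\text{ dominates }Y}2|Z|\;-\min_{Z:\,Z\text{ dominates }Y}|Z|\Big).$$

This term subtracts two optimal values that depend on earlier choices.

## 4. Problems on Cardinality Terms

We study the following problems for a given rational $0<\varepsilon<1$.

- **Evaluation.** Given a closed term and a structure, compute the value of the term up to $\varepsilon n$.
- **Model Checking.** Given a sentence $\varphi$ and a structure, accept if $\varphi$ holds and reject if $\varphi^{\varepsilon n}$ fails.
- **Extremal Value.** Given a closed term $t$, compute $\sup_u t(u)/|u|$ over all words up to $\varepsilon$.

Model checking reduces to evaluation, because the least relaxation that makes a formula true is expressed by a term.

**Proposition 4.1.** *Consider a formula $\varphi$. We can compute a term $[\varphi]$ such that, for $0\le\tau<n$, the relaxation $\varphi^\tau$ holds iff $[\varphi]\ge-\tau$.*

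*Proof.* Translate $t\ge0$ to $t$. Translate an MSO formula to the term that is $0$ if the formula holds and $-n$ otherwise. Translate $\vee$ and $\exists$ to maxima, and $\wedge$ and $\forall$ to minima. The claim follows by induction. ∎

Graphs reduce to words by the standard encoding. We only need to check that it preserves cardinalities.

**Proposition 4.2.** *Consider a term $t$ over vertex and edge sets, and $k\in\mathbb N$. We can compute a term $t'$ on words such that every $n$-vertex graph $G$ of pathwidth at most $k$ can be converted in linear time to a word $u$ of length $n$ with $t'(u)=t(G)$. The same holds for terms over vertex sets and graphs given by linear clique-width expressions of width $k$.*

*Proof.* Compute a path decomposition of width $k$ in linear time [Bod96, BK96], and list the vertices by their first bags. Give each vertex a slot in $\{0,\dots,k\}$ so that vertices sharing a bag have distinct slots. The letter of a vertex records its label, its slot, and the slots of its earlier neighbours. An earlier neighbour with slot $i$ is the last earlier vertex with that slot, so adjacency is MSO-definable.

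A vertex set is a set of positions. An edge is identified by its later endpoint and the slot of its earlier endpoint. An edge set is therefore a tuple of $k+1$ sets of positions, whose sizes add up to the size of the edge set. This translates guards and cardinalities.

For a linear clique-width expression, the letter of a vertex records its creation and the combined effect of the operations before the next creation. Adjacency is again MSO-definable. ∎

## 5. Eliminating Alternation

We show that the negation of a max-min function is approximately a max-min function. We first express the negation by a bounded nesting of factorizations. We then show that lower bounds on such nestings can be certified by an annotation and checked by a max-plus automaton.

### 5.1. Nested Functions

Let $\Lambda$ be a finite set, $R\subseteq\Lambda^+$ a regular language, $\Psi:\mathbb R^\Lambda\to\mathbb R$ piecewise linear, and $(f_a)_{a\in\Lambda}$ functions on words. Their *substitution* is

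$$f(u)=\min\Big\{\Psi(\ell)+\sum_{i=1}^m f_{a_i}(u_i)\;:\;u=u_1\cdots u_m,\ a_1\cdots a_m\in R\Big\},\qquad \ell_a=\sum_{i:\,a_i=a}|u_i|.$$

A function is *nested* if it is obtained by finitely many substitutions from rational-valued functions whose domains consist of single letters. Nested functions have regular domains. Substitutions with one factor show that they are closed under minima and under adding multiples of $|u|$.

**Lemma 5.1.** *Consider a nested function $f$ over $\Sigma\times\Gamma$. Then $u\mapsto\min_\alpha f(u\otimes\alpha)$ is effectively nested.*

*Proof.* This is clear for functions on letters. In a substitution, the annotations of different factors are chosen independently and do not affect $\ell$. So the minimum over $\alpha$ moves inside to the functions $f_a$. ∎

Next, we approximate a maximum over runs by a minimum over factorizations. Along a long idempotent product, a run spends almost all of its time within rails. On a fixed rail, optimal runs on separate factors can be joined at negligible cost, so their weights add up.

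**Lemma 5.2.** *Consider a max-plus function $G$ and $\varepsilon>0$. We can compute a nested function $f$ with $G(v)\le f(v)\le G(v)+\varepsilon|v|$ for all words $v$.*

*Proof.* After scaling and adding a multiple of $|v|$, all transition weights lie in $[0,1]$. Let $M(v)[p,q]$ be the maximal weight of a run from $p$ to $q$ on $v$, or $-\infty$ if there is none. The support of a matrix is its set of finite entries. Let $\delta=1/K$, for an integer $K\ge2$ chosen below.

A *label* is a $Q\times Q$ matrix with entries in $\{-\infty,0,\delta,\dots,1\}$. For a label $a$ with the support of $v$, let

$$\mathrm{exc}(v,a)=\max_{p,q}\big(M(v)[p,q]-|v|\,a[p,q]\big)^+,$$

where $(p,q)$ ranges over the support. For $v=v_1\cdots v_m$ with labels $a_1,\dots,a_m$, we have two rules for forming an estimate $U$ of $M(v)$.

- *Product rule*, for $m\le6K$. The matrix $U$ is the max-plus product of the matrices $|v_i|a_i$.
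- *Loop rule*, when all $a_i$ have the same idempotent support $e$. For a rail $S$, write $a^S=\max_{p,q\in S}a[p,q]$. Set $U[p,q]=\sum_i|v_i|a_i^S$ if $p$ and $q$ lie in the same rail $S$. Set $U[p,q]=|v|$ for all other pairs in $e$, and $U[p,q]=-\infty$ outside $e$.

In both cases, $U$ has the support of $v$ and $M(v)[p,q]\le U[p,q]+\sum_i\mathrm{exc}(v_i,a_i)$. For the loop rule, this holds because a run between two states of a rail is in that rail at every factor boundary.

A *derivation* of $v$ is a factorization tree in which each node has a label with the support of its factor, and each inner node applies one of the rules. A leaf costs its excess. An inner node with factor $w$, label $a$ and estimate $U$ costs $\max_{p,q}(U[p,q]-|w|a[p,q])^+$. Let $f^a_j(v)$ be the least total cost of a derivation of height at most $j$ with root label $a$. By induction, $\mathrm{exc}(v,a)\le f^a_j(v)$ whenever the right-hand side is finite.

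The functions $f^a_j$ are nested. Indeed, $f^a_{j+1}$ is the minimum of $f^a_j$ and finitely many substitutions: one for each label sequence in the product rule, and one for the loop rule. In each, the cost of the root is piecewise linear in $\ell$.

Let $h$ be the height bound of Theorem 2.1 for the semigroup of supports. Let $\mathrm{val}(a)$ be the largest entry of $a$ from an initial to a final state, and set

$$f(v)=\min_{a:\ \mathrm{val}(a)>-\infty}\big(\mathrm{val}(a)|v|+f^a_{3h}(v)\big).$$

Then $f$ is nested and $f\ge G$.

For the upper bound, we turn a factorization tree from Theorem 2.1 into a derivation of cost zero. We label each leaf by its matrix and each inner node by $U/|w|$, rounded up to multiples of $\delta$. Say that a label $a$ of a factor $w$ has *error* $\eta$ if $|w|a[p,q]\le M(w)[p,q]+\eta|w|$ on the support. Leaves have error $\delta$, and the product rule increases the error by at most $\delta$. This handles binary nodes.

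Consider an idempotent node $v=v_1\cdots v_m$ with support $e$, whose children have error $\eta$. For some residue modulo $K$, the children with indices in that residue class have total length at most $\delta|v|$. Call them *connectors*. Combine each maximal sequence of other children into a *group* by the product rule. Call groups and connectors *items*. Items have error $\eta+\delta$, and no two groups are adjacent.

Partition the items greedily into parts, each of which is a single item or has length at most $\delta|v|$. Two consecutive parts together are longer than $\delta|v|$, so there are at most $2K$ parts. Split off a leading and a trailing group from each part, where present. We obtain at most $6K$ *segments*. Each is a single item, or has length at most $\delta|v|$ and begins and ends with a connector. Apply the loop rule to each segment with several items, and the product rule to the sequence of segments. The height grows by at most three.

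To bound the error, fix $(p,q)\in e$ and a sequence of states at the segment boundaries that attains $U[p,q]$ in the last product. We construct a run through these states, and compare its weight on each segment $w$ with the value claimed by the label of $w$.

- On a single item, we lose at most $(\eta+\delta)|w|$.
- On a segment with several items whose step is unsteady, we take any run and lose at most $\delta|v|$. This happens fewer than $|Q|$ times.
- On a segment with several items whose step is steady in a rail $S$, we take on each group a best run between states of $S$. We join these runs through the connectors, which is possible because $e$ relates all states of $S$. We lose at most $(\eta+2\delta)|w|$ plus the length of the connectors in $w$.

Including the final rounding, the label of $v$ has error $\eta+(|Q|+4)\delta$. The root therefore has error $(h+1)(|Q|+4)\delta$, which is at most $\varepsilon$ for large $K$. ∎

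### 5.2. A Regularity Lemma for Intervals

Let $m$ and $K\ge2$ be powers of two. A *dyadic interval* is a set $[i2^j,(i+1)2^j)\subseteq[0,m)$ with $i,j\in\mathbb N$. These intervals form a binary tree. For a dyadic $D\subseteq[0,m/2)$, its *window* $\widehat D$ is the union of $D$ and the next dyadic interval of the same length. If $|D|\ge K$, the *cells* of $D$ are the $2K$ dyadic subintervals of $\widehat D$ of length $|D|/K$.

The *anchor* $D(I)$ of an interval $I=[x,y)\subseteq[0,m/2)$ is the smallest dyadic $D$ with $x\in D$ and $I\subseteq\widehat D$. By minimality,

$$|D(I)|/2<|I|\le2|D(I)|.$$

The dyadic subintervals of $[0,m/2)$ that satisfy these two conditions are exactly those containing $D(I)$.

Consider a colouring $c$ of the dyadic intervals. Call an interval *marked* if it is the root or its colour differs from that of its parent. The colouring is *$B$-sparse* if the marked intervals have total length at most $Bm$.

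For a sparse colouring, we separate the windows into uniformly coloured ones and the rest. The rest have total length $O(m)$, so almost all of them can be written on boundedly many tracks.

**Lemma 5.3.** *Consider finite sets of colours and tables, and numbers $B$, $K$ and $\delta>0$. We can compute an alphabet $\Gamma$ and a reader with the following property. Let $c$ be a $B$-sparse colouring, and let a table $T(D)$ be given for each dyadic $D\subseteq[0,m/2)$ with $|D|\ge K$. Then there are a family of* active *intervals, a word $\alpha\in\Gamma^m$, and a set $E$ of at most $\delta m$ positions such that, for every $I\subseteq[0,m/2)$ with $|I|>2K$ and $I\not\subseteq E$:*

1. *The reader determines from $\alpha[I]$ the colour $c(D(I))$ and whether $D(I)$ is active.*
2. *If $D(I)$ is active, the reader also determines $T(D(I))$ and a track of $\alpha$ that displays the cells of $D(I)$.*
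3. *If $D(I)$ is not active, all its cells have colour $c(D(I))$.*

*Here a track displays the cells if it gives, at each position of the window, the index of the cell and whether the position is first or last in that cell.*

*Proof.* Call a dyadic $D\subseteq[0,m/2)$ with $|D|\ge K$ *active* if it equals $[0,m/2)$, is marked, or has a cell whose colour differs from $c(D)$. Item 3 is immediate.

Suppose a cell $J$ of $D$ has a different colour from $D$. Then the smallest marked intervals containing $J$ and $D$ differ, so one of them does not contain both $J$ and $D$. Call it $M$. Then $|D|\le K|M|$, and an endpoint of $M$ lies strictly inside $\widehat D$.

For a fixed $M$ and a fixed length, at most four intervals $D$ have an endpoint of $M$ strictly inside their window. Summing over the lengths $2^j\le K|M|$ gives at most $8K|M|$. Hence the active intervals have total length at most $B'm$, where $B'=(8K+1)B+1$.

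Choose an integer $N\ge6B'/\delta$. Let $E_0$ be the set of positions lying in more than $N$ windows of active intervals, so $|E_0|\le2B'm/N$. *Drop* an active $D$ if one half of $\widehat D$ is contained in $E_0$, and *keep* it otherwise. Let $E$ be the union of the windows of the dropped intervals. Each such window lies in the threefold concentric enlargement of a maximal dyadic interval contained in $E_0$. Thus $|E|\le3|E_0|\le\delta m$.

Let $D$ be kept. A window at least as long as $\widehat D$ that meets $\widehat D$ contains one of its halves. Each half has a position outside $E_0$, so at most $2N$ such windows belong to active intervals, including $\widehat D$ itself. Processing the kept intervals by decreasing length, we can therefore assign them to $2N$ tracks so that windows on the same track are disjoint.

Throughout $\widehat D$, the track of $D$ records $c(D)$ and $T(D)$ and displays the cells. Each position also lists the tracks of the kept intervals that contain it, in order of length. This defines $\alpha$.

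Let $I=[x,y)$ be as in the statement. No active interval containing $D(I)$ is dropped, since its window contains $I$. From $\alpha[I]$, a finite automaton finds the track of the smallest kept $M$ with $x\in M$ and $I\subseteq\widehat M$. This is the smallest active interval containing $D(I)$. Marked intervals between $D(I)$ and $M$ would be active, so $c(D(I))=c(M)$.

Finally, $D(I)$ is active iff $D(I)=M$. This holds iff $I$ is not contained in the window of the half of $M$ that contains $x$. That window is a union of cells of $M$, so the condition can be read from the cell indices of $x$ and $y-1$. ∎

### 5.3. Certifying Lower Bounds

Let $f$ be a function with a regular domain. A *packing* of $u$ is a family of pairwise disjoint intervals $I$ such that each $u[I]$ lies in the domain. A certificate claims values for all such intervals, and a penalty bounds the total amount by which the claims are too large.

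**Definition 5.4.** An *$\varepsilon$-certificate* for $f$ consists of an alphabet $\Gamma$, a rational-valued reader $H$, and a max-plus function $P\ge0$, both over $\Sigma\times\Gamma$, with the following properties. We write $u'=u\otimes\alpha$.

- *Soundness.* For all $u$, all $\alpha$ and all packings $\mathcal I$,
$$\sum_{I\in\mathcal I}\big(|I|\,H(u'[I])-f(u[I])\big)\le P(u').$$
- *Completeness.* Every $u$ has an annotation $\alpha$ such that $P(u')\le\varepsilon|u|$ and, for all packings $\mathcal I$,
$$\sum_{I\in\mathcal I}\big(f(u[I])-|I|\,H(u'[I])\big)\le\varepsilon|u|.$$

The main case is that of Parikh functions. The certificate assigns a polytope to each class of runs, and the penalty charges for runs whose vectors leave it. On active intervals, convexity comes from the Shapley–Folkman theorem. On the other intervals, it comes from switching between runs within rails.

**Lemma 5.5.** *Consider a Parikh function $f$ and $\varepsilon>0$. We can compute an $\varepsilon$-certificate for $f$.*

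*Proof.* By scaling, all transition vectors lie in the unit ball of $\mathbb R^d$. Let $L\geq1$ be a rational Lipschitz constant of $\Psi$. Fix a small rational $\delta>0$. Let $\Theta$ be a finite set of rational points of the unit ball that is $\delta$-dense in it. Let $K\ge\max(1/\delta,\,2|Q|+8)$ be a power of two. All constants hidden in $O(\cdot)$ are computable and depend only on the automaton and $\Psi$.

*The form of the certificate.* Below we assign to each accepting run $\rho$ on an annotated word $w$ a *class* $\kappa$ from a finite set. The class is computed by a finite automaton that reads $w$ together with $\rho$. For each $\kappa$, a reader assigns to $w$ a nonempty rational polytope $\Pi_{w,\kappa}$ in the unit ball. Write $\Pi(\theta)=\max_{v\in\Pi}\theta\cdot v$. Define

$$H(w)=\min_{\kappa}\ \min_{v\in[-1,1]^d}\Big(\Psi(v)+L\max_{\theta\in\Theta}\big(\theta\cdot v-\Pi_{w,\kappa}(\theta)\big)^+\Big),$$

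where $\kappa$ ranges over the classes of accepting runs on $w$. Set $H(w)=0$ if there are none. This is a reader with computable rational values. Define

$$P(u')=L\cdot\max\sum_{I\in\mathcal I}\big(\theta_I\cdot\mathrm{vec}(\rho_I)-|I|\,\Pi_{u'[I],\kappa_I}(\theta_I)\big).$$

The maximum ranges over packings $\mathcal I$, accepting runs $\rho_I$ on $u[I]$ with classes $\kappa_I$, and directions $\theta_I\in\Theta$. The empty packing shows that $P\ge0$. The function $P$ is max-plus: an automaton guesses $\theta_I$ and the polytope at the start of each interval, and verifies the polytope at its end.

Soundness holds for any choice of classes and polytopes. For each $I$, take a run $\rho_I$ attaining $f(u[I])$ and put $v=\mathrm{vec}(\rho_I)/|I|$ in the definition of $H$. Multiply by $|I|$ and sum over the packing.

*A criterion for completeness.* Call $I$ *good* if the following hold for each class $\kappa$ of an accepting run on $u'[I]$, with $\Pi=\Pi_{u'[I],\kappa}$.

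(a) Every accepting run $\rho$ of class $\kappa$ satisfies $\theta\cdot\mathrm{vec}(\rho)\le|I|(\Pi(\theta)+O(\delta))$ for all $\theta\in\Theta$.

(b) Every point of $\Pi$ is within $O(\delta)$ of $\mathrm{vec}(\rho)/|I|$ for some accepting run $\rho$ on $u[I]$.

By (a), a good interval contributes $O(\delta)|I|$ to $P$. For $v\in[-1,1]^d$, approximating the direction from the nearest point of $\Pi$ to $v$ by an element of $\Theta$ gives

$$\operatorname{dist}(v,\Pi)\le\max_{\theta\in\Theta}(\theta\cdot v-\Pi(\theta))^++O(\delta).$$

With (b), this yields $f(u[I])\le|I|(H(u'[I])+O(\delta))$ on good intervals. Any other interval contributes $O(|I|)$ to either quantity. It thus suffices to find an annotation for which all intervals that are not good lie in a set of $O(\delta)|u|$ positions. We can then choose $\delta$ according to $\varepsilon$.

*The annotation.* Extend $u$ arbitrarily to a length $m$ that is a power of two with $2|u|\le m<4|u|$. We annotate the extended word and then discard the extra positions. Apply Theorem 2.2 to the support morphism, and write the levels into the annotation. Let $\nu$ be the bound on the number of levels.

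Let $X$ be an equivalence class of level $r$ with at least two positions, and let $e$ be its idempotent. For each state $s$ in a rail $S$ of $e$ and each $\theta\in\Theta$, fix a run on $[\min X,\max X)$ that starts and ends in $S$ and maximizes $\theta\cdot\mathrm{vec}$ among such runs. Call it the *reference run*. It is in $S$ at every position of $X$.

Let $g_{r,s,\theta}(z)$ be the vector of the transition taken by the reference run at position $z$, or $0$ if no such run covers $z$. This is well defined because different classes of level $r$ span disjoint intervals. Let $g$ be the tuple of all these functions. Then $\|g(z)\|^2\le d'$, where $d'=\nu|Q||\Theta|$.

Write $\bar g(D)$ for the average of $g$ on $D$. We define *stops* among the dyadic intervals from the top down. The root is a stop. Another interval $D$ is a stop if $\|\bar g(D)-\bar g(D')\|>\delta$, where $D'$ is the nearest stop strictly above it.

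Let $V(D)=\sum_{z\in D}\|g(z)-\bar g(D)\|^2$. If $D_1,D_2,\dots$ are the maximal stops strictly below a stop $D'$, then

$$V(D')\ \ge\ \sum_i\sum_{z\in D_i}\|g(z)-\bar g(D')\|^2\ \ge\ \sum_i\big(V(D_i)+\delta^2|D_i|\big).$$

Summing over all stops shows that their total length is at most $(1+d'/\delta^2)m$.

Colour $D$ by the pair $(r,k)$, where $r$ is the highest level in $D$, and $k$ is the average of $g$ on the nearest stop at or above $D$, with each component rounded to $\Theta$. Each component of $k$ is within $2\delta$ of the corresponding component of $\bar g(D)$. Along a branch, $r$ changes fewer than $\nu$ times. The colouring is therefore $(1+d'/\delta^2+\nu)$-sparse.

The table $T(D)$ lists a set $W(J,p,q)\subseteq\Theta$ for each cell $J$ of $D$ and each pair of states. This set consists of the points of $\Theta$ within $\delta$ of $\mathrm{vec}(\rho)/|J|$ for some run $\rho$ from $p$ to $q$ on $u[J]$. Add the word from Lemma 5.3 to the annotation. Its exceptional set $E$ has at most $4\delta|u|$ positions.

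We now define the classes and polytopes, and show that every $I\not\subseteq E$ in the domain is good. On annotations where these definitions do not apply, we use a default class and the polytope $\{0\}$.

*Short intervals.* If $|I|\le2K$, the class is the run itself and $\Pi=\{\mathrm{vec}(\rho)/|I|\}$. Both conditions hold exactly.

In the remaining cases, let $D=D(I)$ and let $\lambda=|D|/K$ be the cell length. Then $\lambda\le2\delta|I|$, and $I$ contains at least $K/2-2$ whole cells.

*Active anchors.* Let $J_1,\dots,J_j$ be the cells contained in $I$. The class of a run records its states $q_0,\dots,q_j$ at their boundaries, and

$$\Pi=\frac1j\sum_{i=1}^j\operatorname{conv}W(J_i,q_{i-1},q_i).$$

These cells cover all but $2\lambda$ positions of $I$, which gives (a). By Theorem 2.3, each point of $\Pi$ is within $2d/j=O(\delta)$ of an average of points of the sets $W(J_i,q_{i-1},q_i)$. Choose corresponding runs on the cells. Complete them with the initial and final pieces of any accepting run of the class. This gives (b).

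*Inactive anchors.* All cells of $D$ have the same colour $(r,k)$. Each cell thus contains a position of level $r$, called an *$r$-point*, and no position of higher level. The $r$-points in $\widehat D$ are equivalent, with some idempotent $e$, and consecutive ones are less than $2\lambda$ apart. Since the average of $g$ on each cell is close to $k$, every interval $J\subseteq\widehat D$ satisfies

$$\Big\|\sum_{z\in J}g_{r,s,\theta}(z)-|J|\,k_{r,s,\theta}\Big\|\le2\delta|J|+O(\lambda).\tag{1}$$

The class of a run is the set $Z$ of states that lie in rails of $e$ and are visited at $r$-points of $I$. A finite automaton can compute $r$, $e$ and $Z$. The set $Z$ is nonempty because $I$ contains more than $|Q|$ $r$-points. Let

$$\Pi=\operatorname{conv}\{k_{r,s,\theta}: s\in Z,\ \theta\in\Theta\}.$$

For (a), consider a run $\rho$ of class $Z$ and a direction $\theta$. Its states at the $r$-points form a path in $e$ with fewer than $|Q|$ unsteady steps. So all but $O(\lambda)$ positions of $I$ lie in at most $|Q|$ intervals $J$ between $r$-points, on each of which $\rho$ starts and ends in the rail of some $s\in Z$.

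On such an interval, we can splice $\rho$ into the reference run for $(r,s,\theta)$. We use the first and last gaps between $r$-points of $J$ to move between the two runs, which is possible because $e$ relates all states of the rail. Optimality of the reference run gives

$$\theta\cdot\mathrm{vec}(\rho|_J)\le\theta\cdot\sum_{z\in J}g_{r,s,\theta}(z)+O(\lambda).$$

If $J$ is a single gap, this inequality is trivial. Applying (1) and summing over the intervals $J$ proves (a).

For (b), Carathéodory's theorem writes a point of $\Pi$ as a convex combination $\sum_{i=0}^d\mu_i k_{r,s_i,\theta_i}$ with $s_i\in Z$. Fix an accepting run $\rho$ of class $Z$, and order the $s_i$ by their first visits at $r$-points. Let $q$ and $q'$ be the states of $\rho$ at the first and last $r$-points of $I$. Then $q,s_0,\dots,s_d,q'$ is a path in $e$. By transitivity, it remains a path if we replace each $s_i$ by any state of its rail, or omit some of the $s_i$.

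Divide $I$ into consecutive parts of lengths $\mu_i|I|+O(1)$. If part $i$ contains at least four $r$-points, follow the reference run for $(r,s_i,\theta_i)$ from its second to its second-to-last $r$-point. The other parts have length $O(\lambda)$, and we omit them. Follow $\rho$ before the first and after the last $r$-point of $I$.

Each remaining piece lies between two distinct $r$-points and so has support $e$. We can therefore complete these fragments to an accepting run. The completed run follows reference runs on all but $O(\lambda)$ positions. By (1), its vector is within $O(\delta)|I|$ of $|I|\sum_i\mu_ik_{r,s_i,\theta_i}$. This proves (b). ∎

Certificates compose. Once the values of the inner functions are supplied by readers, a substitution becomes a Parikh function.

**Lemma 5.6.** *Consider a nested function $f$ and $\varepsilon>0$. We can compute an $\varepsilon$-certificate for $f$.*

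*Proof.* We use induction on the construction of $f$. A function on letters is certified by its own values, with $P=0$.

Let $f$ be a substitution of $(f_a)_{a\in\Lambda}$, and let $\delta=\varepsilon/(|\Lambda|+1)$. Take $\delta$-certificates $(\Gamma_a,H_a,P_a)$ for the $f_a$. Define $f'$ on words over $\Sigma\times\prod_a\Gamma_a$ by the same minimum as $f$, with each finite value $f_{a_i}(u_i)$ replaced by $|u_i|$ times the value of $H_{a_i}$ on the annotated factor.

This is a Parikh function. Its automaton guesses the factorization, the labels and the values of the readers. It checks these guesses, the domains, and membership in $R$. Each transition outputs the unit vector of the current label together with the current reader value. Take a $\delta$-certificate $(\Gamma',H',P')$ for $f'$ from Lemma 5.5. We claim that $H'$ and $P'+\sum_aP_a$, over the combined annotation, form an $\varepsilon$-certificate for $f$.

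Given a packing, choose on each interval a factorization that is optimal for $f$. For each $a$, the factors labelled $a$ form a packing for $f_a$. Hence the sum of $f'-f$ over the given packing is at most $\sum_aP_a$. Adding the soundness inequality for $f'$ proves soundness.

For completeness, first choose complete annotations for all $f_a$, and then one for $f'$ on the resulting word. The total penalty is at most $(|\Lambda|+1)\delta|u|$. Using factorizations that are optimal for $f'$, the sum of $f-f'$ over any packing is at most $|\Lambda|\delta|u|$. Adding the completeness inequality for $f'$ finishes the proof. ∎

### 5.4. Two Quantifier Blocks

Applying a certificate to the whole word turns a nested function into a max-min function.

**Theorem 5.7.** *Consider a max-min function $F$ and $\varepsilon>0$. We can compute a max-min function $F'$ with $|F'(u)+F(u)|\le\varepsilon|u|$ for all $u$.*

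*Proof.* We have $-F(u)=\min_\alpha G(u\otimes\alpha)$ for a max-plus function $G$. Let $\delta=\varepsilon/2$. Lemmas 5.1 and 5.2 give a nested function $f$ with $-F(u)\le f(u)\le-F(u)+\delta|u|$. Take a $\delta$-certificate for $f$ from Lemma 5.6, and set

$$F'(u)=\max_\alpha\big(|u|\,H(u\otimes\alpha)-P(u\otimes\alpha)\big).$$

The expression in parentheses is a min-plus function. Soundness and completeness for the packing $\{[0,|u|)\}$ give $f(u)-2\delta|u|\le F'(u)\le f(u)$. ∎

The other operations of the logic are straightforward, and we obtain the normal form.

**Theorem 5.8.** *Consider a term $t$ on words, possibly with free variables, and $\varepsilon>0$. We can compute a max-min function $F$ with $|F(u)-t(u)|\le\varepsilon|u|$ for all $u$.*

*Proof.* We use induction on $t$. The function $|X|$ is min-plus. So is the function $\chi_\psi$ that equals $n$ if the MSO formula $\psi$ holds and $0$ otherwise.

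Max-min functions are closed under sums and nonnegative multiples. They are closed under binary maxima, by letting the first annotation letter select an argument. They are also closed under maximization over a set, by making the set part of the annotation. Theorem 5.7 handles negation, and hence binary minima. All these operations are Lipschitz, so the precision needed for the subterms can be computed.

Finally, guards can be removed. If $|t|\le Cn$, then

$$\max_{\bar X:\psi}t=\max_{\bar X}\ \max\big(\min(t,\ 2C\chi_\psi-Cn),\ -C\chi_{\exists\bar X\psi}\big).\qquad∎$$

A single block does not suffice, by a pumping argument.

**Proposition 5.9.** *Consider the term $t(u)=\min(|u|_a,|u|_b)-\min(|u|_c,|u|_d)$, where $|u|_a$ counts the letter $a$, and let $\varepsilon<1/4$. No max-plus or min-plus function is within $\varepsilon|u|$ of $t$ on all words.*

*Proof.* Suppose a max-plus function is. An optimal run on $a^jb^j$ has weight at least $(1-2\varepsilon)j$. Pumping a cycle of this run that reads only $a$'s or only $b$'s leaves $t$ unchanged, so every such cycle has mean weight at most $\varepsilon$. The run therefore has weight at most $2\varepsilon j+O(1)$, a contradiction for large $j$. The min-plus case is dual, using $c^jd^j$. ∎

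## 6. Solving Evaluation

It remains to evaluate a max-min function. We round matrices along a balanced tree, as in [Lam14, DGH23]. Letting the precision depend on the height makes the running time linear.

**Lemma 6.1.** *Consider a max-min function $F(u)=\max_\alpha g(u\otimes\alpha)$ and $\varepsilon>0$. Given a word $u$ of length $n$, we can compute in time $O(n)$ the value $F(u)$ up to $\varepsilon n$, and an annotation $\alpha$ with $g(u\otimes\alpha)\ge F(u)-\varepsilon n$. The constant in the running time is computable from $F$ and $\varepsilon$.*

*Proof.* Normalize the weights of $g$ to $[0,1]$, adjusting $\varepsilon$ accordingly. Pad $u$ to a power-of-two length $m<2n$ with a letter whose min-plus matrix is the identity.

For each dyadic interval we compute a set of matrices. At a leaf, we take the matrices of all annotations of the letter. At an inner node, we take all min-plus products of a matrix from the left child with one from the right child. At height $j\geq0$, we then round finite entries down to multiples of $2^j\varepsilon/(4(j+1)^2)$ and remove duplicates.

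By induction, each annotation of an interval of height $j$ yields a stored matrix, and each stored matrix arises from an annotation. The stored and true matrices have the same support. The stored entries are smaller by at most

$$2^j\sum_{i\le j}\frac{\varepsilon}{4(i+1)^2}<2^j\varepsilon/2.$$

The best matrix at the root thus gives the required value, and back-pointers give the annotation.

A node of height $j$ stores at most $(4(j+1)^2/\varepsilon+2)^{|Q|^2}$ matrices. It is processed in time $p(j)$, for a polynomial $p$ depending only on $F$ and $\varepsilon$. The total time is $\sum_j(m/2^j)p(j)=O(n)$. ∎

Combining this algorithm with the normal form gives the main algorithmic result.

**Theorem 6.2.** *Consider a closed term $t$ over vertex and edge sets, $k\in\mathbb N$ and $\varepsilon>0$. On $n$-vertex graphs $G$ of pathwidth at most $k$, we can compute $t(G)$ up to $\varepsilon n$ in time $C\cdot n$, where $C$ is computable from $t$, $k$ and $\varepsilon$. Within time bounds of the same form, we can:*

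1. *given a term $t(\bar X)$, find sets $\bar X$ whose value is within $\varepsilon n$ of the maximum;*
2. *given a sentence $\varphi$ with cardinalities, accept if $G\models\varphi$ and reject if $G\not\models\varphi^{\varepsilon n}$.*

*For terms and sentences over vertex sets, the same holds on graphs given by a linear clique-width expression of width $k$, in time linear in the size of the expression.*

*Proof.* Translate to words by Proposition 4.2. Apply Theorem 5.8 and Lemma 6.1, each with precision $\varepsilon/3$. For Item 1, treat $\bar X$ as part of the annotation in Lemma 6.1, which loses at most $3\cdot\varepsilon n/3$. For Item 2, we may assume $\varepsilon<1$. Evaluate the term $[\varphi]$ from Proposition 4.1 up to $\varepsilon n/3$, and accept iff the result is at least $-\varepsilon n/2$. ∎

A budget between $0$ and $n$ that is part of the input can be supplied as the size of a labelled set of vertices, so the theorem covers such budgets as well.

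The normal form also reduces the extremal value problem to the theorem of Colcombet and Daviaud [CD16]. Given $\varepsilon>0$ and functions $f,g$ computed by min-plus automata over $\mathbb N$, their algorithm answers yes if $f\le(1-\varepsilon)g$ and no if $f\not\le g$.

**Corollary 6.3.** *Consider a closed term $t$ on words. The number $\sup_u t(u)/|u|$ is computable to any given precision.*

*Proof.* By Theorem 5.8, it suffices to approximate $\sup_w g(w)/|w|$ for a min-plus function $g$, since the maximum over annotations merges with the supremum. Shift and scale so that the weights are natural numbers. The supremum then lies between $0$ and the largest weight. Compare $g$ with $c|w|$ by the algorithm above, clearing denominators, for all $c$ in a sufficiently fine grid of this range. ∎

Finally, the tolerance in Theorem 6.2 cannot be reduced by a polynomial factor. Stretching a unary encoding makes exact comparisons robust against such errors.

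**Proposition 6.4.** *Consider $k\ge1$ and $\gamma>0$. There is a term on words whose evaluation up to $n^{1-\gamma}$ is $\Sigma_k^p$-hard.*

*Proof.* Take a quantified Boolean formula with $k$ blocks, starting with an existential one, whose matrix is in conjunctive or disjunctive normal form. Let $s$ be its size. Encode it as a list of variables, tagged by their quantifier blocks, followed by the matrix. Write each occurrence of the $i$th variable as a delimited string of $iN$ letters.

A fixed sentence $\varphi$ expresses that the formula is true. It represents assignments by sets of list entries. It evaluates a literal by finding an entry with the required truth value whose string has the same length as that of the literal.

These length equalities are its only comparisons, and each fails by at least $N$ if it fails at all. By Proposition 4.1, $[\varphi]\ge0$ on true instances and $[\varphi]\le-N$ on false ones. The word has length $n\le N\cdot s^{O(1)}$. Taking $N$ to be a sufficiently large power of $s$ gives $N>2n^{1-\gamma}$. ∎

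## 7. Conclusion

We showed that quantifier alternation in MSO with cardinalities collapses to two blocks on words, up to an arbitrarily small linear error. This gives a linear-time additive approximation scheme for the full logic on graphs of bounded pathwidth, where both exact evaluation and constant-factor relaxation are hard.

We do not settle the case of bounded treewidth. Lemma 5.2 relies on factorizations of words of bounded depth, and we do not know whether the normal form or the approximation scheme extends to trees. Our constants are also non-elementary in the term, and it would be interesting to determine the best dependence on $\varepsilon$ for a fixed term.
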